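\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\on}{\operatorname}
\newcommand{\PD}{\on{PD}}
\newcommand{\tb}{\on{tb}}
\newcommand{\Spinc}{\on{Spin}^c}
\renewcommand{\d}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\kk}{\mathfrak{k}}

\begin{document}

\title[Contact Invariants and Linking Numbers]
{Distinguishing Heegaard Floer Contact Invariants by Linking Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamenevskaya's theorem that Stein structures with
different $\Spinc$ structures on a 4-manifold have different contact
invariants on its boundary. The proof replaces Lefschetz fibrations by a
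computation with linking numbers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pl}, Plamenevskaya showed that the contact invariant
$c(\xi)\in\widehat{HF}(-Y)$ of Ozsv\'ath and Szab\'o \cite{ContOS} detects
the $\Spinc$ structure of a Stein filling. Sharpening a Seiberg-Witten result
of Lisca and Mati\'c \cite{LM}, she proved

\begin{theorem}[{\cite[Theorem 2]{Pl}}]\label{main}
Suppose that $J_1$ and $J_2$ are Stein structures on the same compact,
connected, oriented 4-manifold $W$. Write $\s_i$ for the $\Spinc$ structure of
$J_i$, and $\xi_i$ for the contact structure it induces on $Y=\d W$. If
$\s_1\not\cong\s_2$, then $c(\xi_1)\neq\pm c(\xi_2)$ in $\widehat{HF}(-Y)$.
\end{theorem}

The original proof presents $W$ as a Lefschetz fibration, completes it to a
fibration over the sphere, and relates $c(\xi)$ to a mixed invariant of the
added piece. It then applies the computation of the invariants of closed
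Lefschetz fibrations from \cite{SympOS}. A shorter route is provided by
Ghiggini \cite[Lemma 2.11]{Gh}. He compares a Legendrian surgery cobordism
with a Lefschetz fibration over the annulus, for which
\cite[Theorem 5.3]{SympOS} singles out the canonical $\Spinc$ structure, and
then matches this structure with that of the surgery. Hedden and
Tovstopyat-Nelip \cite{HT} extended the result to all Stein cobordisms.

In this paper we treat only fillings, and show that for them the canonical
$\Spinc$ structure is singled out for an elementary reason. We use no
Lefschetz fibrations, symplectic caps, mixed invariants or adjunction
inequalities. Apart from its value on the standard sphere, we need two basic
properties of $c(\xi)$, both going back to \cite{ContOS}: it lies in the
$\Spinc$ structure of $\xi$, and it is natural under Legendrian surgery when
the cobordism maps are \emph{summed over all} $\Spinc$ structures. The sum
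does not itself separate $c(\xi_1)$ from $c(\xi_2)$; modulo $2$, it takes the
same value on both.

The idea is to attach more Stein handles to $W$, along standard Legendrian
unknots that link the 2-handles of $W$ a large number $\ell$ of times. A
$\Spinc$ structure on the enlarged domain can pair nontrivially with the
contact invariant only if it agrees with the canonical one on the boundary,
and its Chern numbers on the new spheres are bounded independently of $\ell$.
For suitable $\ell$, a non-canonical structure on $W$ has no such extension.

Enlarging a Stein domain in order to constrain $\Spinc$ structures is an old
strategy, used with closed manifolds in \cite{LM} and \cite{Pl}. Separating
$\Spinc$ structures by making the homology of the boundary large is familiar
from the large surgery formula \cite{KnotOS}. To our knowledge, the argument
given here is new.

\section{Preliminaries on Floer Homology and Stein Handles}

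This section lists the results that we quote. We use integer coefficients;
the argument is the same over $\Z/2\Z$. Contact structures are co-oriented,
and $\Spinc$ structures are taken up to isomorphism.

Let $HF^+(Y)=\bigoplus_\t HF^+(Y,\t)$. The group $\widehat{HF}(Y)$ is finitely
generated, and there is an exact sequence \cite{3OS}
$$
\widehat{HF}(Y)\longrightarrow HF^+(Y)
\stackrel{U}{\longrightarrow}HF^+(Y).
$$
Hence $\ker U\subset HF^+(Y)$ is finitely generated. For $Y=S^3$ it is
$HF_0^+(S^3)\cong\Z$, and we fix a generator $\theta$.

We always read a cobordism $V$ from $Y_1$ to $Y_2$ backwards, so that
$\s\in\Spinc(V)$ gives a map
$$
F^+_{V,\s}:HF^+(-Y_2)\to HF^+(-Y_1).
$$
Up to sign, this map is an invariant of the smooth cobordism and of $\s$
\cite{4OS}. It commutes with $U$, takes values in the summand of $\s|Y_1$, and
is zero on all summands except that of $\s|Y_2$. A compact 4-manifold $X$ with
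connected boundary gives maps $F^+_{X,\s}:HF^+(-\d X)\to HF^+(S^3)$ after a
ball is removed. For $X=D^4$ we get $\pm\on{id}$.

\begin{prop}[{\cite[Theorems 3.3, 3.4]{4OS}}]\label{formal}
Let $V$ be a cobordism from $Y_1$ to $Y_2$.
\begin{enumerate}
\item For each $\eta\in HF^+(-Y_2)$, only finitely many $\s\in\Spinc(V)$ have
$F^+_{V,\s}(\eta)\neq0$.
\item If $V$ consists of a cobordism $V_1$ from $Y_1$ to $N$ followed by a
cobordism $V_2$ from $N$ to $Y_2$, and $\s_i\in\Spinc(V_i)$, then
$$
F^+_{V_1,\s_1}\circ F^+_{V_2,\s_2}
=\sum_{\{\s:\ \s|V_1=\s_1,\ \s|V_2=\s_2\}}\pm F^+_{V,\s}.
$$
\end{enumerate}
\end{prop}

A \emph{Stein 2-handle} is a 2-handle attached along a Legendrian knot, with
framing one less than the contact framing. Its effect on the contact boundary
is Legendrian surgery, which can be performed in an arbitrarily small
neighborhood of the knot.

\begin{prop}[\cite{El}, \cite{Go}]\label{stein}
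The following hold up to deformation of Stein structures.
\begin{enumerate}
\item The structure of a Stein domain extends over Stein 2-handles attached
along any Legendrian link in its boundary.
\item Every connected Stein domain of real dimension four is obtained in this
way from the standard $\natural_m S^1\times D^3$, for some $m\geq0$.
\item In such a presentation, suppose that a component $K$ of the link lies in
a Darboux ball. Then $c_1$ evaluates to the rotation number of $K$ on the
surface formed by a Seifert surface in the ball and the core of the handle.
\end{enumerate}
\end{prop}

A deformation changes neither the $\Spinc$ structure nor the isotopy class of
the contact structure. Also, the $\Spinc$ structure of a Stein domain
restricts on the boundary to the structure $\t_\xi$ defined by the contact
planes.

Finally, let $c^+(\xi)\in\ker U\subset HF^+(-Y)$ be the image of $c(\xi)$.
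Both elements are defined up to sign.

\begin{prop}[\cite{ContOS}]\label{contact}
The invariant $c^+$ has the following properties.
\begin{enumerate}
\item $c^+(\xi)\in HF^+(-Y,\t_\xi)$, and $c^+(\xi_{std})=\pm\theta$ for the
standard contact structure on $S^3$.
\item If $V$ is the cobordism from $(Y,\xi)$ to $(Y',\xi')$ given by one Stein
2-handle, then for some choice of signs
$$
c^+(\xi)=\sum_{\t\in\Spinc(V)}\pm F^+_{V,\t}(c^+(\xi')).
$$
\end{enumerate}
\end{prop}

Part (2) is \cite[Theorem 4.2]{ContOS}, translated from open books to contact
surgery in \cite[Theorem 2.3]{LS}; see also \cite{HKM} for a proof by a direct
count of triangles. It is the fact behind the non-vanishing of $c(\xi)$ for
Stein fillable $\xi$. We assume nothing about the individual terms of the sum.

\section{Contact Invariants and Auxiliary Handles}

As in \cite{Pl}, we deduce Theorem \ref{main} from a statement about cobordism
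maps. The following version contains \cite[Theorem 4]{Pl}.

\begin{theorem}\label{cobor}
Let $(W,J)$ be a connected Stein domain with $\Spinc$ structure $\s_J$ and
contact boundary $(Y,\xi)$. Then
\begin{enumerate}
\item $F^+_{W,\s}(c^+(\xi))=0$ for every $\s\in\Spinc(W)$ other than $\s_J$;
\item $F^+_{W,\s_J}(c^+(\xi))=\pm\theta$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows at once: the map $F^+_{W,\s_1}$ depends only on $W$
and $\s_1$, and it sends $c^+(\xi_1)$ to $\pm\theta$ and $c^+(\xi_2)$ to zero.
We also recover the lower bound of \cite{Pl} for the rank of $\widehat{HF}$.

\begin{cor}
If $J_1,\dots,J_r$ are Stein structures on $W$ with pairwise distinct $\Spinc$
structures $\s_1,\dots,\s_r$, then their contact invariants form a basis of a
direct summand $\Z^r\subset\widehat{HF}(-Y)$.
\end{cor}

Indeed, the maps $F^+_{W,\s_i}$ define a homomorphism
$\widehat{HF}(-Y)\to(\Z\theta)^r$ that takes these invariants to a basis.

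To prove Theorem \ref{cobor}, we first record what happens when a Stein domain
is enlarged.

\begin{lemma}\label{enlarge}
Let $X$ be obtained by attaching Stein 2-handles to a Stein domain $W$, and
let $\xi$, $\xi'$ be the contact structures on $\d W$, $\d X$. For every
$\s\in\Spinc(W)$,
$$
F^+_{W,\s}(c^+(\xi))
=\sum_{\{\uu\in\Spinc(X):\ \uu|W=\s\}}\pm F^+_{X,\uu}(c^+(\xi')).
$$
\end{lemma}

\begin{proof}
For one handle, apply $F^+_{W,\s}$ to the formula of Proposition
\ref{contact}(2) and expand by Proposition \ref{formal}(2). Each extension
$\uu$ of $\s$ occurs exactly once, in the term with $\t=\uu|V$. The general
case follows by induction on the number of handles.
\end{proof}

Now fix a presentation of $(W,J)$ by Stein 2-handles attached to
$Z=\natural_m S^1\times D^3$ along an oriented Legendrian link
$L=L_1\cup\dots\cup L_n$ in $\d Z$. There are no 3-handles, so $H_2(W)$ is a
subgroup of the group $\Z^n$ of cellular 2-chains, and we write its elements
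as $x=(x_1,\dots,x_n)$. Let $\gamma_i\in H^2(W)$ be the class of the cochain
that is $1$ on the $i$-th 2-handle and $0$ on the others. Thus
$\langle\gamma_i,x\rangle=x_i$.

Given an integer $\ell\geq1$, we enlarge $W$ as follows. Choose disjoint
Darboux balls $B_1,\dots,B_n\subset\d Z$ such that $L\cap B_i$ is an arc of
$L_i$ whose front is a horizontal segment. In $B_i$, let $K_i$ be the
Legendrian knot shown in Figure \ref{crown}. Its front has two cusps and no
self-crossings. The cusps and the lower branch lie below the segment, and the
upper branch crosses the segment transversely $2\ell$ times. A contact
rescaling makes this picture fit into $B_i$ for any $\ell$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[->] (-5,0) -- (5,0) node[right] {$L_i$};
\draw[thick] (-4,-0.9) .. controls (-3,-0.9) and (-2.8,0.6) .. (-2,0.6)
  .. controls (-1.55,0.6) and (-1.45,-0.5) .. (-1,-0.5)
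  .. controls (-0.55,-0.5) and (-0.45,0.6) .. (0,0.6)
  .. controls (0.45,0.6) and (0.55,-0.5) .. (1,-0.5)
  .. controls (1.45,-0.5) and (1.55,0.6) .. (2,0.6)
  .. controls (2.8,0.6) and (3,-0.9) .. (4,-0.9);
\draw[thick] (-4,-0.9) .. controls (-2.6,-0.9) and (-2,-1.6) .. (0,-1.6)
  .. controls (2,-1.6) and (2.6,-0.9) .. (4,-0.9);
\node at (3,-1.5) {$K_i$};
\end{tikzpicture}
\caption{The front of $K_i$ for $\ell=3$. At each crossing, the strand of
smaller slope is in front.}
\label{crown}
\end{figure}

Then $K_i$ is an unknot disjoint from $L$, with $\tb(K_i)=-1$ and rotation
number $0$. Orient it so that its upper branch runs in the same direction as
$L_i$. All $2\ell$ crossings are then positive, so a spanning disk
$D_i\subset B_i$ for $K_i$ satisfies $D_i\cdot L_j=\ell\delta_{ij}$.

Let $X_\ell$ be the Stein domain obtained from $Z$ by attaching Stein
2-handles along $L\cup K_1\cup\dots\cup K_n$. Denote its contact boundary by
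$(Y',\xi')$ and its $\Spinc$ structure by $\kk$. Attaching the handles along
$L$ first, we see that $X_\ell$ is an enlargement of $W$ as in Lemma
\ref{enlarge}, with $\kk|W=\s_J$.

The disk $D_i$, pushed into $Z$, and the core of the handle along $K_i$ form a
sphere $S_i$. We have
$$
H_2(X_\ell)=H_2(W)\oplus\Z S_1\oplus\dots\oplus\Z S_n,\qquad
S_i\cdot S_j=-2\delta_{ij},
$$
and $\langle c_1(\kk),S_i\rangle=0$ by Proposition \ref{stein}(3). Write $\PD$
for the composition $H_2(X_\ell)\cong H^2(X_\ell,Y')\to H^2(X_\ell)$. The
sphere $S_i$ misses the 1-skeleton of $W$. Its intersections with the $j$-th
2-cell of $W$ (the core of the handle, continued into $Z$ along $L_j$)
correspond to the points of $D_i\cap L_j$. Hence, for a suitable orientation
of $S_i$,
\begin{equation}\label{linking}
\PD(S_i)|W=\ell\gamma_i,\qquad\text{and so}\qquad
x\cdot S_i=\ell x_i\ \text{ for }x\in H_2(W).
\end{equation}

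\begin{lemma}\label{bounded}
There is a constant $C\geq0$, independent of $\ell$, with the following
property. If $\uu\in\Spinc(X_\ell)$ and $F^+_{X_\ell,\uu}(c^+(\xi'))\neq0$,
then $\uu=\kk+\PD(a)$ for some $a\in H_2(X_\ell)$ with $|a\cdot S_i|\leq C$
for all $i$.
\end{lemma}

\begin{proof}
By Proposition \ref{contact}(1), we must have $\uu|Y'=\t_{\xi'}=\kk|Y'$. The
exact sequence of the pair $(X_\ell,Y')$ then gives $\uu=\kk+\PD(a)$ for some
$a$, and $2\,a\cdot S_i=\langle c_1(\uu),S_i\rangle$.

To bound these numbers, attach the handles in the other order. Then
$X_\ell=P\cup_N R$, where $P$ is $Z$ together with the handles along the
$K_i$, $N=\d P$, and $R$ consists of the handles along $L$. The $K_i$ are
$(-2)$-framed unknots in disjoint balls, so $P$ is the boundary connected sum
of $Z$ and $n$ disk bundles over $S^2$ of Euler number $-2$, with zero
sections in the classes $S_i$. In particular, \emph{the manifold $P$ and the
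classes $\pm S_i$ do not depend on $\ell$}, up to diffeomorphism.

Since $N=\d Z\,\#\,n\RP^3$, the restriction $H^1(P)\to H^1(N)$ is onto. By
Mayer-Vietoris, a $\Spinc$ structure on $X_\ell$ is determined by its
restrictions to $P$ and $R$, and Proposition \ref{formal}(2) reads
$$
F^+_{X_\ell,\uu}=\pm F^+_{P,\uu|P}\circ F^+_{R,\uu|R}.
$$
The element $F^+_{R,\uu|R}(c^+(\xi'))$ lies in $\ker U\subset HF^+(-N)$, so
$F^+_{P,\uu|P}$ is non-zero on $\ker U$. This group is finitely generated, so
by Proposition \ref{formal}(1) only finitely many $\t\in\Spinc(P)$ have
$F^+_{P,\t}$ non-zero on it. Take for $C$ an upper bound of the numbers
$\frac12|\langle c_1(\t),S_i\rangle|$ over these $\t$ and all $i$.
\end{proof}

\begin{lemma}\label{lattice}
Given $C\geq0$ and a non-zero class $e\in H^2(W)$, there is an $\ell$ for
which no $a\in H_2(X_\ell)$ satisfies both $\PD(a)|W=e$ and
$|a\cdot S_i|\leq C$ for all $i$.
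\end{lemma}

\begin{proof}
Put $\|x\|^2=\sum x_i^2$. Integer vectors satisfy $\sum|x_i|\leq\|x\|^2$, so
there is a constant $A$ such that
$$
|2\langle e,x\rangle-2\,x\cdot x|\leq A\|x\|^2\quad\text{for all }x\in H_2(W).
$$
Choose $\ell$ so that
\begin{equation}\label{choice}
\ell^2>A+C\ell\qquad\text{and}\qquad e\notin\ell H^2(W).
\end{equation}
As $H^2(W)$ is finitely generated and $e\neq0$, any sufficiently large
multiple of the order of its torsion subgroup will do.

Suppose that $a=x+\sum y_iS_i$, with $x\in H_2(W)$, satisfies both conditions,
and set $b_i=a\cdot S_i$. By (\ref{linking}),
\begin{equation}\label{system}
e=\PD(x)|W+\ell\sum y_i\gamma_i,\qquad b_i=\ell x_i-2y_i.
\end{equation}
Evaluating the first equation on $x$ gives
$\langle e,x\rangle=x\cdot x+\ell\sum x_iy_i$. We multiply by $2$ and
substitute $2y_i=\ell x_i-b_i$ to obtain
$$
\ell^2\|x\|^2=2\langle e,x\rangle-2\,x\cdot x+\ell\sum b_ix_i
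\leq(A+C\ell)\|x\|^2.
$$
The first condition in (\ref{choice}) forces $x=0$. But then
$e=\ell\sum y_i\gamma_i$ by (\ref{system}), contradicting the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cobor}]
Let $\s=\s_J+e$ with $e\neq0$. Take $C$ from Lemma \ref{bounded}, and then
$\ell$ from Lemma \ref{lattice}. If $F^+_{W,\s}(c^+(\xi))\neq0$, then by Lemma
\ref{enlarge} some $\uu\in\Spinc(X_\ell)$ extending $\s$ has
$F^+_{X_\ell,\uu}(c^+(\xi'))\neq0$. By Lemma \ref{bounded}, $\uu=\kk+\PD(a)$
with $|a\cdot S_i|\leq C$ for all $i$. Restricting to $W$ gives $\PD(a)|W=e$,
which Lemma \ref{lattice} excludes. This proves Part (1).

For Part (2), let $\s_0$ be the unique $\Spinc$ structure on $Z$, and $\xi_0$
the contact structure on $\d Z$. Cancel the 1-handles of $Z$ by attaching
Stein 2-handles along Legendrian representatives of the $m$ circles
$S^1\times\{pt\}$. The resulting Stein domain is diffeomorphic to $D^4$. The
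contact structure on its boundary is fillable, hence tight, hence standard
\cite{El2}. Lemma \ref{enlarge}, applied to $Z\subset D^4$ and to $Z\subset W$,
now gives
$$
\pm\theta=F^+_{Z,\s_0}(c^+(\xi_0))
=\sum_{\s\in\Spinc(W)}\pm F^+_{W,\s}(c^+(\xi)).
$$
By Part (1), the right-hand side equals $\pm F^+_{W,\s_J}(c^+(\xi))$.
\end{proof}

\section{An Example}

We illustrate the argument in a case where the constants are explicit.

{\bf Example.} Let $W$ be the trace of $(-1)$-surgery on the right-handed
trefoil. The two stabilizations of the Legendrian trefoil with $\tb=1$ give
Stein structures $J_\pm$ on $W$, with $c_1(J_\pm)=\pm1\in H^2(W)\cong\Z$. Their
$\Spinc$ structures $\s_\pm$ differ by a generator. The boundary is a homology
sphere and $c_1(J_+)^2=c_1(J_-)^2$, so the contact structures $\xi_\pm$ are
homotopic as plane fields \cite{Go}.

Here $P$ is a single disk bundle with zero section $S$, and $N=\RP^3$. The
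group $\ker U\subset HF^+(-N)$ lies in gradings $\pm1/4$ \cite{AbsOS}. If
$\langle c_1(\t),S\rangle=2b$, then $F^+_{P,\t}$ shifts gradings by
$(1-2b^2)/4$ \cite[Theorem 7.1]{4OS}. It can therefore map $\ker U$
nontrivially to $HF^+_0(S^3)$ only if $|b|\leq1$, and we may take $C=1$.

Enlarge $(W,J_+)$ with $\ell=3$. The intersection form of $X_3$ is
$$
\begin{pmatrix}-1&3\\3&-2\end{pmatrix},
$$
so $H^2(Y')\cong\Z/7\Z$, and the class $(e,b)\in H^2(X_3)\cong\Z^2$ restricts
to $2e+3b$. An extension of $\s_-$ with $|b|\leq 1$ differs from $\kk$ by a
class $(\pm1,b)$. Its restriction to $Y'$ then differs from $\t_{\xi'}$ by
$\pm1$, $\pm2$ or $\pm5$, none of which is zero modulo $7$. Hence
$F^+_{W,\s_-}(c^+(\xi_+))=0$, whereas $F^+_{W,\s_-}(c^+(\xi_-))=\pm\theta$.

\end{document}
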